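\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\bbF}{{\mathbb{F}}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calJ}{{\mathcal J}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\begin{document}

\title{On Jacobi matrices and Zaremba's conjecture in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a monic polynomial over $\bbF_{2^r}$ with at most $r$ distinct irreducible factors is the characteristic polynomial of a Jacobi matrix, whatever its degree. This proves the sharp polynomial form of Zaremba's conjecture for irreducible denominators and their powers in characteristic two. It follows that every square matrix over a field of characteristic two is similar to a tridiagonal matrix. For arbitrary denominators we bound the partial quotients in terms of the number of irreducible factors.
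\end{abstract}

\maketitle

\section{Introduction}

Given a monic polynomial $f$ of degree $n\ge1$ over a field $\bbF$, we ask whether it is the characteristic polynomial of a Jacobi matrix
\begin{equation}\label{eq:jacobi}
\calJ=
\begin{pmatrix}
b_1&c_1& & \\
1&b_2&\ddots& \\
 &\ddots&\ddots&c_{n-1}\\
 & &1&b_n
\end{pmatrix},
\qquad b_j\in\bbF,\quad c_j\in\bbF\setminus\{0\}.
\end{equation}

This is a question about continued fractions. Let $Z(f)$ be the least $\kappa$ such that, for some $g$ coprime to $f$, all partial quotients of $g/f$ have degree at most $\kappa$. The matrix~\eqref{eq:jacobi} exists exactly when $Z(f)=1$. The polynomial analogue of Zaremba's conjecture~\cite{Za} asserts that $Z$ is bounded on $\bbF[t]$. Its sharp form asserts that $Z(f)=1$ when $\bbF\ne\bbF_2$ and that $Z(f)\le2$ when $\bbF=\bbF_2$, see~\cite{Bl,Ma,MS}.

Our main result is Theorem~\ref{th:main}. It says that over $\bbF_{2^r}$ we have $Z(f)=1$ as soon as the number $\omega(f)$ of distinct monic irreducible factors of $f$ is at most $r$. Thus the sharp conjecture holds for all irreducible polynomials and their powers over every finite field of characteristic two. These are the polynomials needed to bring an arbitrary matrix to tridiagonal form, which we do in Corollary~\ref{co:tridiagonal}. The theorem also gives $Z(f)\le 4\lceil\omega(f)/r\rceil-2$ for every $f$. We do not prove the whole conjecture: it remains open when $r$ is fixed and $\omega(f)$ is unbounded, and over finite fields of odd characteristic.

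There are two steps in the proof. First we show that a fraction $g/f$ has small partial quotients if it nearly solves a Riccati equation which has no rational solution. For a fixed equation, each irreducible factor of $f$ puts one obstruction, an element of $\bbF_2$, in the way of finding $g$. Then we let the equation vary. The obstructions depend on it additively, and a pigeonhole argument produces an equation for which all of them vanish.

Blackburn~\cite{Bl} proved that $Z(f)=1$ over every infinite field, and over $\bbF_q$ when $q$ is large compared with $n$. Friesen~\cite{Fr} extended the latter range to $n<q/2$. For fixed $q$, counting arguments going back to Niederreiter~\cite{Ni} give bounds that grow like $\log n$. A survey is given by Malagoli~\cite{Ma}. For the original conjecture over the integers, see the density one theorem of Bourgain--Kontorovich~\cite{BK} and the recent preprints of Shkredov~\cite{Sh} and Zhang~\cite{Zh}. Their methods are not used here.

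The closest earlier work concerns $\bbF_2$. Baum--Sweet~\cite{BS} described the binary Laurent series with linear partial quotients by a single equation. Mesirov--Sweet~\cite{MS} deduced that $Z(f)=1$ for irreducible $f\in\bbF_2[t]$. Lauder extended this to powers of irreducibles~\cite[Prop.~3.17]{La2}, and found equations of the Baum--Sweet type for certain other prescribed sets of partial quotients~\cite{La1}. Over $\bbF_2$ our obstructions are the residues studied by Niedbala Giraudin~\cite{NG}, who reports that criteria of this kind occur in~\cite{La2}. (We quote that thesis through~\cite{NG}.) So our first step adapts known ideas, and what we add is the choice of the equation in the second.

The matrices~\eqref{eq:jacobi} also describe linear hybrid cellular automata. Cattell--Muzio constructed such an automaton for each irreducible polynomial over $\bbF_2$ in~\cite{CM1}, and gave a probabilistic search procedure over $\bbF_q$ in~\cite{CM2}. Theorem~\ref{th:main} shows that for even $q$ the automaton always exists, and the proof finds it by linear algebra.

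Sections~\ref{ss:cf} and~\ref{ss:riccati} collect what we need about continued fractions and the Riccati equation, and Section~\ref{ss:approx} carries out the first step. The main theorem is stated and proved in Section~\ref{s:main}.

\section{Continued fractions}

\subsection{Partial quotients and Jacobi matrices}\label{ss:cf}
Let $R=\bbF[t]$. We extend the degree to $\bbF(t)$ by $\deg(g/f)=\deg g-\deg f$ and $\deg 0=-\infty$. By a prime we mean a monic irreducible polynomial.

Each $\alpha\in\bbF(t)$ has a unique expansion $\alpha=[A_0;A_1,\ldots,A_m]$ with $A_j\in R$ and $\deg A_j\ge1$ for $j\ge1$. We call $A_1,\ldots,A_m$ its partial quotients and write $K(\alpha)$ for the largest of their degrees, with $K(\alpha)=0$ if $m=0$. Then $K(g/f)$ depends only on $g$ modulo $f$, and
$$
Z(f)=\min\{K(g/f):\ \gcd(g,f)=1\}.
$$

We use the following standard facts, see~\cite{Sc}. The convergents $p_j/v_j=[A_0;A_1,\ldots,A_j]$, in lowest terms, satisfy
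\begin{equation}\label{eq:convergents}
\deg v_{j+1}=\deg v_j+\deg A_{j+1},\qquad
\deg\Big(\alpha-\frac{p_j}{v_j}\Big)=-2\deg v_j-\deg A_{j+1}
\end{equation}
for $0\le j<m$. Moreover, any $p/v$ with $\deg(\alpha-p/v)<-2\deg v$ is a convergent. Hence for $\kappa\ge0$,
\begin{equation}\label{eq:bad}
K(\alpha)\le\kappa\quad\Longleftrightarrow\quad
\deg\Big(\alpha-\frac pv\Big)\ge-2\deg v-\kappa\ \mbox{ whenever }\frac pv\ne\alpha.
\end{equation}
For $c,h\in R$ with $h\ne0$ we have $\frac{\alpha+c}{h}-\frac pv=\frac1h\big(\alpha-\frac{hp-cv}{v}\big)$. So~\eqref{eq:bad} gives
\begin{equation}\label{eq:division}
K\Big(\frac{\alpha+c}{h}\Big)\le K(\alpha)+\deg h.
\end{equation}

The characteristic polynomials $f_j$ of the upper left $j\times j$ corners of~\eqref{eq:jacobi} obey $f_0=1$, $f_1=t-b_1$, and
\begin{equation}\label{eq:three_term}
f_j=(t-b_j)f_{j-1}-c_{j-1}f_{j-2},\qquad 2\le j\le n.
\end{equation}
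Read downwards, this is the Euclidean algorithm for $f_n$ and $f_{n-1}$. These two polynomials are therefore coprime, and $K(f_{n-1}/f_n)=1$. Conversely, let $\gcd(g,f)=1$, $\deg g<n$, and $K(g/f)=1$. Then $f$, $g$, and the successive remainders have degrees $n,n-1,\ldots,0$. Once they are made monic, they satisfy~\eqref{eq:three_term} with all $c_j\ne0$. So $f$ is the characteristic polynomial of a Jacobi matrix if and only if $Z(f)=1$.

\subsection{The Riccati equation}\label{ss:riccati}
From here on $\bbF=\bbF_q$ with $q=2^r$, and $\Tr:\bbF_q\to\bbF_2$ is the trace. Every $\varphi\in\bbF(t)$ can be written as $\varphi_0^2+t\varphi_1^2$ with $\varphi_0,\varphi_1\in\bbF(t)$. Its derivative $\varphi'=\varphi_1^2$ is thus a square, and we may define
$$
\calC\varphi=\sqrt{\varphi'},\qquad \Lambda\varphi=\varphi+\calC\varphi.
$$
Here $\calC$ is the Cartier operator. Both maps are additive, and $\Lambda\varphi=\psi$ is the Riccati equation $\varphi'+\varphi^2=\psi^2$.

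For $0\ne M\in R$ let
$$
V_M=\{g/M:\ g\in R,\ \deg g<\deg M\}.
$$
By partial fractions, $V_M$ is the direct sum of the spaces $V_{P^s}$, where $P^s$ runs over the exact prime power divisors of $M$. We write $\psi=\sum_P\psi_P$ for this decomposition. It does not depend on the choice of $M$ with $\psi\in V_M$. Let $\res\psi$ be the coefficient of $t^{-1}$ in the expansion of $\psi$ in descending powers of $t$.

\begin{definition}
For a prime $P$ and $\psi\in\bbF(t)$ with $\deg\psi<0$, the obstruction of $\psi$ at $P$ is
$$
\varepsilon_P(\psi)=\Tr(\res\psi_P)\in\bbF_2.
$$
\end{definition}

Each $\varepsilon_P$ is additive, and
\begin{equation}\label{eq:reciprocity}
\sum_P\varepsilon_P(\psi)=\Tr(\res\psi).
\end{equation}
The following properties of the Cartier operator are classical. We include a direct proof.

\begin{lemma}\label{lm:cartier}
Let $0\ne M\in R$.
\begin{itemize}
\item[(i)] $\Lambda$ maps $M^{-1}R$ into itself.
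\item[(ii)] If $\deg\varphi\le-1$, then $\deg\Lambda\varphi\le\frac12(\deg\varphi-1)$. In particular, $\Lambda$ maps $V_M$ into itself.
\item[(iii)] For a prime $P$ and $s\ge1$, the kernel of $\Lambda$ on $V_{P^s}$ consists of the two elements $0$ and $P'/P$.
\item[(iv)] An element $\psi\in V_M$ lies in $\Lambda(V_M)$ if and only if $\varepsilon_P(\psi)=0$ for every prime $P$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) We have $(g/M)'=(gM)'/M^2$, and $(gM)'$ is the square of a polynomial.

(ii) Differentiation lowers the degree by at least one, so $\deg\calC\varphi\le\frac12(\deg\varphi-1)$. When $\deg\varphi\le-1$, this bound is at least $\deg\varphi$ and at most $-1$.

(iii) Write a nonzero $\varphi\in V_{P^s}$ in lowest terms as $g/N$, with $N=P^j$ and $j\ge1$. The equation $\Lambda\varphi=0$ says that $g^2=(gN)'$, that is,
$$
g(g+N')=g'N.
$$
So $N$ divides $g+N'$. The latter has degree less than $\deg N$, and hence $g=N'$. If $j\ge2$, then $P$ divides $N'$, contrary to $\gcd(g,N)=1$. Therefore $\varphi=P'/P$. This is indeed a solution because $P''=0$, and it is nonzero because $P$ is separable.

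(iv) By (ii), $\Lambda$ preserves each summand $V_{P^s}$, so we may assume that $M=P^s$. Since $V_M$ is a finite group, (iii) shows that $\Lambda(V_M)$ has index two in it.

The coefficient of $t^{-2}$ in $\varphi'$ is $\res\varphi$, so $\res\calC\varphi=\sqrt{\res\varphi}$. As $\Tr\sqrt x=\Tr x$, the map $\varepsilon_P$ vanishes on $\Lambda(V_M)$. It does not vanish on $V_M$, since $\res(x\,t^{\deg M-1}/M)=x$ for all $x\in\bbF$. So the kernel of $\varepsilon_P$ also has index two, and it equals $\Lambda(V_M)$.
\end{proof}

\subsection{Approximate solutions}\label{ss:approx}
Solutions of differential equations are hard to approximate by rational functions. This principle is due to Kolchin~\cite{Ko}, and we need it for a rational function that solves the equation up to a small error. For $q=2$, $D=t(t+1)$, and $B=E=1$, equation~\eqref{eq:approx} below is a form of the one used in~\cite{BS,MS}.

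\begin{lemma}\label{lm:approx}
Let $f,D,E\in R$ be nonzero, and let $B/D\in V_D$ have a nonzero obstruction at some prime. Suppose that $g/(Df)\in V_{Df}$ satisfies
\begin{equation}\label{eq:approx}
\Lambda\Big(\frac{g}{Df}\Big)=\frac BD+\frac{E}{Df}.
\end{equation}
Then
\begin{itemize}
\item[(i)] $\gcd(g,f)$ divides $E$;
\item[(ii)] $K(g/f)\le\max\{\deg D-1,\ \deg E\}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $h=\gcd(g,f)$. Both $g/(Df)$ and $B/D$ belong to $(Df/h)^{-1}R$. By Lemma~\ref{lm:cartier}(i) and~\eqref{eq:approx}, so does $E/(Df)$. This means that $h$ divides $E$.

(ii) Suppose that $g/f$ has a partial quotient $A_{j+1}$ of degree $a>\deg E$. We must show that $a\le\deg D-1$. Let $p/v=p_j/v_j$ be the preceding convergent, and put
$$
\ell=\deg v,\qquad \delta=\frac{g}{Df}+\frac{p}{Dv}.
$$
By~\eqref{eq:convergents},
\begin{equation}\label{eq:delta}
\ell+a\le\deg f,\qquad \deg\delta=-2\ell-a-\deg D.
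\end{equation}
In particular $p/(Dv)$ has negative degree, so it lies in $V_{Dv}$. By Lemma~\ref{lm:cartier}(i) there is $W\in R$ with
\begin{equation}\label{eq:W}
\Lambda\Big(\frac{p}{Dv}\Big)=\frac BD+\frac{W}{Dv}.
\end{equation}
Since $B/D$ has a nonzero obstruction, Lemma~\ref{lm:cartier}(iv) shows that $W\ne0$. Adding~\eqref{eq:approx} and~\eqref{eq:W}, we find
$$
D\cdot\Lambda\delta=\frac Ef+\frac Wv.
$$
The second term on the right has the larger degree, because
$$
\deg(E/f)<a-\deg f\le-\ell\le\deg(W/v).
$$
Hence $\deg\Lambda\delta\ge-\ell-\deg D$. Together with Lemma~\ref{lm:cartier}(ii) and~\eqref{eq:delta}, this gives
\begin{equation}\label{eq:comparison}
-\ell-\deg D\le\tfrac12(-2\ell-a-\deg D-1).
\end{equation}
Here $\ell$ cancels, and what is left is $a\le\deg D-1$.
\end{proof}

\section{Jacobi matrices with a given characteristic polynomial}\label{s:main}

We can now state the main result. As before, $\omega(f)$ counts the primes dividing $f$ without multiplicity.

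\begin{theorem}\label{th:main}
Let $q=2^r$, and let $f\in\bbF_q[t]$ be monic of degree $n\ge1$.
\begin{itemize}
\item[(i)] If $\omega(f)\le r$, then $Z(f)=1$. Equivalently, $f$ is the characteristic polynomial of a Jacobi matrix~\eqref{eq:jacobi} over $\bbF_q$.
\item[(ii)] In general, let $d=\lceil\omega(f)/r\rceil$. Then $Z(f)\le4d-2$. If $f$ is squarefree, then $Z(f)\le2d-1$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{co:tridiagonal}
Every square matrix over a field of characteristic two is similar over that field to a tridiagonal matrix. If the field is perfect, the tridiagonal matrix can be taken symmetric.
\end{corollary}

\begin{remarks}
1. For $r=1$ the hypothesis in (i) cannot be relaxed. No linear polynomial over $\bbF_2$ is coprime to $f=t(t+1)$, so $Z(f)=2$.

2. For a prime power $f$ there is nothing to search for. Choose $\theta$ with $\Tr\theta=1$. Choose $e\ne0$ with $\Tr(e/f(z))=1$ for those $z\in\{0,1\}$ that are not roots of $f$. This is possible because two nonzero $\bbF_2$-linear forms always take the value $1$ at a common point. The proof below shows that
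$$
\Lambda\Big(\frac{g}{t(t+1)f}\Big)=\frac{\theta+e/f}{t(t+1)},\qquad \deg g<n+2,
$$
has a solution, and that any solution has $\gcd(g,f)=1$ and $K(g/f)=1$. This is a linear system in $r(n+2)$ unknowns over $\bbF_2$. The Euclidean algorithm then gives $\calJ$, so the construction is deterministic and takes time polynomial in $r$ and $n$.

3. For example, let $\bbF_4=\bbF_2(\zeta)$ and $f=t^3+\zeta$. With $e=1$, one solution has $g\equiv\zeta(t^2+\zeta t)$ modulo $f$. It leads to $(b_1,b_2,b_3)=(\zeta^2,1,\zeta)$ and $c_1=c_2=\zeta^2$.

4. The cancellation of $\ell$ in~\eqref{eq:comparison} occurs because the Cartier operator halves degrees. In odd characteristic $p$ it divides them by $p$, and the same comparison does not bound the partial quotients.
\end{remarks}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Write $\omega=\omega(f)$, and fix $\theta\in\bbF_q$ with $\Tr\theta=1$. For $\deg\psi<0$ we gather the obstructions at the factors of $f$ into the vector
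$$
\varepsilon(\psi)=\big(\varepsilon_P(\psi)\big)_{P\mid f}\in\bbF_2^{\,\omega}.
$$

(i) Given $e\in\bbF_q\setminus\{0\}$, call $z\in\bbF_q$ admissible if either $f(z)=0$, or $f(z)\ne0$ and $\Tr(e/f(z))=1$. Each $z$ is admissible for at least $q/2$ of the $q-1$ values of $e$. The average number of admissible points is thus at least $q^2/(2(q-1))$. We may therefore fix $e$ with more than $q/2$ admissible points.

For admissible $z$ put
$$
\psi_z=\frac{\theta+e/f}{t-z}\in V_{(t-z)f}.
$$
We claim that $\varepsilon_P(\psi_z)=0$ for all $P\nmid f$. The only case to consider is $P=t-z$ with $f(z)\ne0$. The component of $\psi_z$ at this prime is $(\theta+e/f(z))/(t-z)$, so its obstruction is $\Tr\theta+\Tr(e/f(z))=0$.

Since $n\ge1$, we have $\res\psi_z=\theta$. By~\eqref{eq:reciprocity} and the claim, the coordinates of $\varepsilon(\psi_z)$ add up to $1$. There are only $2^{\omega-1}\le q/2$ vectors with this property. Hence $\varepsilon(\psi_z)=\varepsilon(\psi_w)$ for two admissible points $z\ne w$, and all obstructions of $\psi_z+\psi_w$ vanish. We have
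$$
\psi_z+\psi_w=\frac BD+\frac{E}{Df},\qquad D=(t-z)(t-w),\quad B=(z+w)\theta,\quad E=(z+w)e.
$$
By Lemma~\ref{lm:cartier}(iv), equation~\eqref{eq:approx} has a solution $g/(Df)\in V_{Df}$. The function
$$
\frac BD=\frac{\theta}{t-z}+\frac{\theta}{t-w}
$$
has obstruction $\Tr\theta=1$ at $t-z$, so Lemma~\ref{lm:approx} applies. As $E$ is a nonzero constant and $\deg D=2$, it gives $\gcd(g,f)=1$ and $K(g/f)\le1$. Thus $Z(f)=1$.

(ii) We now use squarefree polynomials in place of points of $\bbF_q$. For a prime $Q$ let $B_Q=\theta\,t^{\deg Q-1}$, so that $\varepsilon_Q(B_Q/Q)=1$. If $Q\nmid f$, let $E_Q$ be the remainder of $B_Qf$ modulo $Q$. If $Q\mid f$, let $E_Q=1$. In both cases $E_Q\ne0$ and $\deg E_Q<\deg Q$. For monic squarefree $D$ put
$$
\Psi_D=\sum_{Q\mid D}\frac{B_Qf+E_Q}{Qf}\in V_{Df}.
$$
When $Q\nmid f$, the numerator $B_Qf+E_Q$ is divisible by $Q$. Hence $\varepsilon_P(\Psi_D)=0$ for all $P\nmid f$.

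The number of monic squarefree polynomials of degree $j$ is $1$ for $j=0$, $q$ for $j=1$, and $q^j-q^{j-1}$ for $j\ge2$. So there are $q^d+1>2^\omega$ of them of degree at most $d$. Two of these, $D_1\ne D_2$, have $\varepsilon(\Psi_{D_1})=\varepsilon(\Psi_{D_2})$. Let $D$ be the product of the primes that divide exactly one of $D_1$ and $D_2$. Then $1\le\deg D\le2d$, and all obstructions of $\Psi_D=\Psi_{D_1}+\Psi_{D_2}$ vanish. We have
$$
\Psi_D=\frac BD+\frac{E}{Df},\qquad B=\sum_{Q\mid D}B_Q\frac DQ,\quad E=\sum_{Q\mid D}E_Q\frac DQ.
$$
Here $B/D$ has obstruction $1$ at each $Q\mid D$. The polynomial $E$ is nonzero modulo each such $Q$, and $\deg E\le2d-1$. Lemmas~\ref{lm:cartier}(iv) and~\ref{lm:approx} give a solution $g/(Df)\in V_{Df}$ of~\eqref{eq:approx} with
\begin{equation}\label{eq:almost}
K(g/f)\le2d-1,\qquad h:=\gcd(g,f)\mid E.
\end{equation}

It remains to make the numerator coprime to $f$. Write $g=hg_1$ and $f=hf_1$, and let $c$ be the product of the primes that divide $h$ but not $g_1$. Each prime factor of $f$ divides exactly one of $g_1$ and $cf_1$, so $g_1+cf_1$ is coprime to $f$. By~\eqref{eq:division} and~\eqref{eq:almost},
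$$
Z(f)\le K\Big(\frac{g_1+cf_1}{f}\Big)=K\Big(\frac{g/f+c}{h}\Big)\le2d-1+\deg h\le4d-2.
$$

If $f$ is squarefree, we use instead
$$
\tilde g=g+Df\sum_{P\mid h}\frac{P'}{P}.
$$
By Lemma~\ref{lm:cartier}(iii), $\tilde g/(Df)\in V_{Df}$ solves the same equation~\eqref{eq:approx}, so $K(\tilde g/f)\le2d-1$. Let $P$ be a prime factor of $f$. If $P\nmid h$, then $\tilde g\equiv g\not\equiv0$ modulo $P$. If $P\mid h$, then $P\mid E$ and hence $P\nmid D$, so $\tilde g\equiv D\,(f/P)\,P'\not\equiv0$ modulo $P$. Thus $\gcd(\tilde g,f)=1$ and $Z(f)\le2d-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:tridiagonal}]
A square matrix is similar to a direct sum of companion matrices of prime powers. It is therefore enough to treat the companion matrix of one prime power $f$. We have $Z(f)=1$: over a finite field this is Theorem~\ref{th:main}(i), and over an infinite field it holds for every nonconstant $f$ by Blackburn's theorem~\cite{Bl}. So $f$ is the characteristic polynomial of some matrix~\eqref{eq:jacobi}. The first basis vector is cyclic for $\calJ$, and hence $\calJ$ is similar to the companion matrix of $f$. Over a perfect field of characteristic two each $c_j$ is a square. Conjugation by a diagonal matrix then replaces the two off-diagonal entries $c_j$ and $1$ by $\sqrt{c_j}$.
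\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} L.~E. Baum and M.~M. Sweet, \emph{Badly approximable power series in characteristic 2}, Ann. of Math. (2) \textbf{105} (1977), 573--580.

\bibitem{Bl} S.~R. Blackburn, \emph{Orthogonal sequences of polynomials over arbitrary fields}, J. Number Theory \textbf{68} (1998), 99--111.

\bibitem{BK} J.~Bourgain and A.~Kontorovich, \emph{On Zaremba's conjecture}, Ann. of Math. (2) \textbf{180} (2014), 137--196.

\bibitem{CM1} K.~Cattell and J.~C. Muzio, \emph{Synthesis of one-dimensional linear hybrid cellular automata}, IEEE Trans. Comput.-Aided Design \textbf{15} (1996), 325--335.

\bibitem{CM2} K.~Cattell and J.~C. Muzio, \emph{Analysis of one-dimensional linear hybrid cellular automata over $GF(q)$}, IEEE Trans. Comput. \textbf{45} (1996), 782--792.

\bibitem{Fr} C.~Friesen, \emph{Rational functions over finite fields having continued fraction expansions with linear partial quotients}, J. Number Theory \textbf{126} (2007), 185--192.

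\bibitem{Ko} E.~R. Kolchin, \emph{Rational approximation to solutions of algebraic differential equations}, Proc. Amer. Math. Soc. \textbf{10} (1959), 238--244.

\bibitem{La1} A.~G.~B. Lauder, \emph{Continued fractions of Laurent series with partial quotients from a given set}, Acta Arith. \textbf{90} (1999), 251--271.

\bibitem{La2} A.~G.~B. Lauder, \emph{Continued fractions and sequences}, Ph.D. thesis, University of London, 1999.

\bibitem{Ma} F.~Malagoli, \emph{Continued fractions in function fields: polynomial analogues of McMullen's and Zaremba's conjectures}, Ph.D. thesis, Universit\`a di Pisa, arXiv:1704.02640.

\bibitem{MS} J.~P. Mesirov and M.~M. Sweet, \emph{Continued fraction expansions of rational expressions with irreducible denominators in characteristic 2}, J. Number Theory \textbf{27} (1987), 144--148.

\bibitem{NG} D.~Niedbala Giraudin, \emph{The proportion of polynomials over $\bbF_2$ with positive orthogonal multiplicity}, arXiv:2610.02352.

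\bibitem{Ni} H.~Niederreiter, \emph{Rational functions with partial quotients of small degree in their continued fraction expansion}, Monatsh. Math. \textbf{103} (1987), 269--288.

\bibitem{Sc} W.~M. Schmidt, \emph{On continued fractions and diophantine approximation in power series fields}, Acta Arith. \textbf{95} (2000), 139--166.

\bibitem{Sh} I.~D. Shkredov, \emph{On some results of Korobov and Larcher and Zaremba's conjecture}, arXiv:2603.14116.

\bibitem{Za} S.~K. Zaremba, \emph{La m\'ethode des ``bons treillis'' pour le calcul des int\'egrales multiples}, in Applications of Number Theory to Numerical Analysis, Academic Press, New York, 1972, 39--119.

\bibitem{Zh} X.~Zhang, \emph{Expansion in $\mathrm{SL}_2(\mathbb Z/q\mathbb Z)$ and Zaremba's conjecture}, arXiv:2605.02518.

\end{thebibliography}

\end{document}
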